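# A short proof of the classification of structurable tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the Allison–Faulkner–Yoshii classification of structurable tori with nontrivial involution, over every field of characteristic ≠ 2, 3, including the existence of all the models. The proof starts from a sign rule for multiplication by skew elements. It uses no earlier result on tori and no structure theory of Jordan algebras.

## 1. Introduction

Let $F$ be a field of characteristic $\ne2,3$ and $\Lambda$ a free abelian group of finite rank. A unital $F$-algebra $A$ with involution $*$ is *structurable* if $\{xyz\}=(xy^*)z+(zy^*)x-(zx^*)y$ satisfies
$$\{xy\{zwq\}\}-\{zw\{xyq\}\}=\{\{xyz\}wq\}-\{z\{yxw\}q\}.$$
It is a *torus* if it is $\Lambda$-graded as an algebra with involution, $\dim A^\lambda\le1$ for all $\lambda$, the support generates $\Lambda$, and each homogeneous $x$ has an *inverse* $y$:
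$$xy=yx=1,\qquad [L_x,L_y]=[R_x,R_y]=0.$$
Here "homogeneous" includes "nonzero". Isomorphisms of tori may involve an isomorphism of the grading groups. We write $A^M=\bigoplus_{\lambda\in M}A^\lambda$ and $(x,y,z)=(xy)z-x(yz)$.

### Previous work

Tori with trivial involution are Jordan tori. Yoshii [Y] classified them using Zelmanov's theorem on prime Jordan algebras. Allison and Yoshii [AY] divided the remaining tori into classes I, II and III, developed their basic theory, and classified class II. Allison, Faulkner and Yoshii [AFY] completed the classification, using both [AY] and [Y]. Theirs is the only complete proof I know. Later work treats related finite-dimensional questions: the $\mathbb Z_4^3$-grading of the Brown algebra [AEK], and hermitian cubic norm structures [DM].

### What is new

The theorem is that of [AFY]. The proof is simpler in four ways.

1. A sign rule (Lemma 2), obtained by solving two linear equations, replaces the structure theory imported from [AY].
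2. In class I, the associator with two skew elements is a *character* of $\Lambda$. This replaces the analysis of the associator 3-cocycle.
3. In class III(b), the multiplication table is read off from two noncollinear points and their common neighbours. Neither the classification of Jordan tori nor that of simple Jordan algebras is needed.
4. In class III(c), the hermitian form is described by one character. A single equation for that character replaces the triality argument, forces $\sqrt{-1}\in F$ in the octonion case, and excludes all other gradings.

The models, the criterion in Lemma 6, the incidence geometry and the plan of coordinatizing class III(c) come from [AFY]. We prove everything we use about them. A geometric treatment of class III(b) was suggested, but not carried out, in [AFY, §8], following [F]. The labelling of points in §7 is essentially Schläfli's notation for the 27 lines. The formulas in Lemma 2 are familiar in the special case of Cayley–Dickson doubles [AF].

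### Classical facts used

**(F1)** [A, Prop. 1 and Thm. 13] An algebra with involution is structurable if and only if, for skew $s$, hermitian $a,b,c$ and arbitrary $x,y$:

- (i) $(s,x,y)=-(x,s,y)=(x,y,s)$;
- (ii) $(a,b,c)-(c,a,b)$ is hermitian;
- (iii) $\frac23[[a^2,a],b]+(b,a,a^2)-(b,a^2,a)=0$.

**(F2)** [A, §8] The tensor product of two composition algebras over a field is structurable. So is the algebra (2) of a hermitian form. These parts of [A] do not use finite dimensionality.

**(F3)** [D, I.16] A quadratic form over $\mathbb F_2$ is an orthogonal sum of anisotropic planes, a zero form, and at most one further summand $x^2$ or $xy$.

**(F4)** [M] We use the standard identities of composition algebras, with norm $n$, trace $t$ and $n(x,y)=t(x\bar y)$. Their dimension is at most 8. If $Q$ is a composition subalgebra, $v\perp Q$ and $n(v)\neq0$, then $Q\oplus vQ$ is a composition subalgebra, with
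$$(a+vb)(c+vd)=(ac+v^2d\bar b)+v(\bar ad+cb).\tag1$$
We apply this to free algebras over Laurent rings by passing to the fraction field.

**(F5)** [M] For a composition algebra $C$, write the elements of the hermitian matrix space $H_3(C)$ as $x=\sum a_ie_i+\sum[x_i]_i$, where $[x_i]_i$ occupies position $(j,k)$ and $(i,j,k)$ is cyclic. Put
$$T(x,x')=\sum a_ia_i'+\sum n(x_i,x_i'),\qquad N(x)=a_1a_2a_3-\sum a_in(x_i)+t(x_1x_2x_3).$$
Define $\times$ by $T(x\times y,z)=N(x,y,z)$, the full linearization of $N$. Then $x^\#=\frac12x\times x$ satisfies $x^{\#\#}=N(x)x$.

## 2. The theorem

Let $A$ be a torus with nontrivial involution. Let $\Lambda_-$ be the group generated by the degrees of skew elements, and put
$$E=A^{\Lambda_-},\qquad W=A^{\Lambda\setminus\Lambda_-}.$$
The torus has **class I** if $W=0$, **class II** if $W\ne0$ and $WW\subset E$, and **class III** otherwise.

In class III, the *points* are the images in $\Lambda/\Lambda_-$ of the degrees of $W$. Two points, possibly equal, are *collinear* (written $\sim$) if homogeneous elements representing them have a nonzero product in $W$. An *apex* is a point collinear with all other points. The class is **III(a)** if there is an apex, **III(b)** if there is none and all points have order 2, and **III(c)** otherwise. Lemma 7 shows that these definitions agree with [AFY].

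**Basic models.** Let $P(r)=F[t_1^{\pm1},\dots,t_r^{\pm1}]$, with its $\mathbb Z^r$-grading and trivial involution. For $0\le k\le3$, let $C(k)$ be obtained from $P(k)$ by $k$ doublings (1), with generators $v_i$ satisfying $v_i^2=t_i$. It carries the canonical involution, and the degrees of the $v_i$ form a basis of its grading group. Let $C_*(2)$ be $C(2)$ with the involution fixing $v_1,v_2$. Tensor products carry the product grading and involution.

**Hermitian models.** Let $2\Lambda\subset M\subset\Lambda$ and let $B$ be an associative $M$-torus. Take $\rho_1,\dots,\rho_m$, $m\ge1$, in distinct nonzero cosets of $M$ and generating $\Lambda$ together with $M$. Let $X$ be the free left $B$-module on elements $x_i$ of degree $\rho_i$. Let $\phi$ be a hermitian form with $\phi(x_i,x_j)=\delta_{ij}b_i$, where $0\neq b_i=b_i^*\in B^{2\rho_i}$. Hermitian forms are linear in the first variable. Define $A(\phi)=B\oplus X$ by
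$$(b+x)(c+y)=cb+\phi(x,y)+by+c^*x,\qquad(b+x)^*=b^*+x.\tag2$$

**Doubles.** Let $B=C(2)\otimes C(2)\otimes D\otimes P(r)$ with $r\ge1$. Here $D$ is $C(0)$, $C(1)$, $C(2)$, or a two-dimensional composition $F$-algebra placed in degree 0. Let $J=B_+$ be the hermitian part, with product $\frac12(xy+yx)$. Let $\theta$ be $1$ on the central homogeneous components of $J$ and $-1$ on the others. Adjoin to the grading group a degree $\deg s=\frac12\deg t_1$, where $t_1\in P(r)$. Define $\mathrm{CD}(J)=J\oplus sJ$ by $s^2=t_1$ and
$$x(sy)=s(x^\theta y),\quad(sx)y=s(x^\theta y^\theta)^\theta,\quad(sx)(sy)=s^2(xy^\theta)^\theta,\quad(x+sy)^*=x-sy^\theta.\tag3$$

**Cubic models.** Let $\Lambda$ have basis $\lambda_1,\lambda_2,\lambda$, and put $\lambda_3=-\lambda_1-\lambda_2$. Take one of the following algebras $C$, with $\deg v_i=2\lambda_i$ for $i=1,2$, and with an automorphism $\theta$ fixing $v_1,v_2$:

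- $\mathcal Q=C(2)\otimes F[s^{\pm1}]$, with $\deg s=\lambda$ and $\theta s=-s$;
- $\mathcal O=C(3)$, with $\deg v_3=\lambda$, $\theta v_3=\iota v_3$ and $s=v_3^2$, where $\iota\in F$ is a fixed square root of $-1$.

Then $C$ is a composition algebra over $E=F[v_1^{\pm2},v_2^{\pm2},s^{\pm1}]$. Give $E$ the involution $*=\theta|_E$. Grade $W=H_3(C)$ by $\deg e_i=2\lambda_i$ and $\deg[x]_i=\deg x-\lambda_i$. With $w_1=v_1$, $w_2=v_2$, $w_3=(v_1v_2)^{-1}$, put
$$\psi(ae_i)=a^*n(w_i)e_i,\qquad \psi[x]_i=[(w_j\,\theta x)\bar w_k]_i,\tag4$$
$$h(x,y)=T(x,\psi y),\qquad x\diamond y=\psi x\times\psi y.$$
Define $A(C)=E\oplus W$ by
$$(e+x)(f+y)=ef+h(x,y)+ey+f^*x+x\diamond y,\qquad(e+x)^*=e^*+x.\tag5$$

**Theorem.** *Up to isomorphism, the tori in each class are exactly the following.*

- **I, associative:** $C(2)^{\otimes k}\otimes D\otimes P(r)$, *where $D\in\{F,C(1),C_*(2)\}$, and $D=C(1)$ if $k=0$.*
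- **I, nonassociative:** $C(3)\otimes C(k)\otimes P(r)$, *where $0\le k\le3$.*
- **II:** $A(\phi)$, *with $B$ of class I.*
- **III(a):** $A(\phi)$, *with $B\cong C_*(2)\otimes P(r)$.*
- **III(b):** *the doubles* $\mathrm{CD}(J)$.
- **III(c):** $A(\mathcal Q)\otimes P(r)$ *and, if $-1$ is a square in $F$,* $A(\mathcal O)\otimes P(r)$.

## 3. The sign rule

For homogeneous $x$ write $x^*=\varepsilon(x)x$. We regard this and similar signs as functions of the degree. We may take $x^{-1}$ homogeneous, and then $\varepsilon(x^{-1})=\varepsilon(x)$.

When checking invertibility, the condition on $R_x$ follows from that on $L_x$ by applying $*$. If $x^2$ is a central unit, then $x/x^2$ is an inverse.

The *centre* $Z$ consists of the hermitian elements that commute and associate with everything. It is graded and contains the inverses of its homogeneous elements. So its support $\Gamma$ is a group and $Z$ is a Laurent ring. If $\Lambda=\Lambda'\oplus\Lambda''$ with $\Lambda''\subset\Gamma$, multiplication gives $A\cong A^{\Lambda'}\otimes P(r)$.

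**Lemma 1.** *Suppose $4\Lambda\subset\Delta\subset\Lambda$ and $\Lambda/\Delta=\langle g_1\rangle\oplus\dots\oplus\langle g_k\rangle$, with all $g_i\neq0$. Then $\Lambda$ has a basis consisting of lifts of the $g_i$ and elements of $\Delta$.*

*Proof.* Any lifts are independent modulo $2\Lambda$, and can be completed by elements of $\Delta$ to a basis modulo $2\Lambda$. This is also a basis modulo $4\Lambda$. It lifts to a basis of $\Lambda$, since $\mathrm{GL}_n(\mathbb Z/4)$ is generated by elementary matrices and diagonal matrices with entries $\pm1$. ∎

Let $s$ be skew and homogeneous. By (F1)(i), $L_sL_y+L_yL_s=L_{sy+ys}$. Taking $y=s^{-1}$ shows that $L_s$ has inverse $L_{s^{-1}}$. Applying $*$ to $sx$ gives
$$xs=\chi_s(x)\,sx,\qquad\text{where }\chi_s(x)=-\varepsilon(x)\varepsilon(sx).$$
Also $(s,x,s)=0$ by (F1)(i). Hence $\chi_s(sx)=\chi_s(x)$, and so $\chi_{s^{-1}}=\chi_s$.

**Lemma 2 (sign rule).** *Let $x,y$ be homogeneous. If $xy=0$, then $(sx)y=x(sy)=0$. Otherwise*
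$$(sx)y=\chi_s(x)\chi_s(y)\chi_s(xy)\,s(xy),\qquad x(sy)=\chi_s(x)\,s(xy),$$
*and the number of minus signs among $\chi_s(x),\chi_s(y),\chi_s(xy)$ is not one.*

*Proof.* If $\deg x+\deg y$ is outside the support, so is its translate by $\deg s$, and all the products vanish. Otherwise let $a,b,c$ be the values of $\chi_s$ at $\deg x$, $\deg y$ and their sum. Identity (F1)(i) reads
$$(sx)y-s(xy)=x(sy)-a\,(sx)y=c\,s(xy)-b\,x(sy).$$
This linear system has determinant $1+b+ab\in\{\pm1,3\}$. Its solution is $(sx)y=p\,s(xy)$ and $x(sy)=q\,s(xy)$, where:

| $a,b,c$ | +++ | +−− | −+− | −−+ | −−− | −++ | +−+ | ++− |
|---|---|---|---|---|---|---|---|---|
| $p$ | 1 | 1 | 1 | 1 | −1 | 3 | −1 | 1/3 |
| $q$ | 1 | 1 | −1 | −1 | −1 | −1 | −3 | −1/3 |

Apply the same formulas to $s^{-1}$ and the pairs $(sx,y)$ and $(x,sy)$, which have the same signs. We get $xy=p^2xy=q^2xy$. Since $9\ne1$, the last three columns cannot occur when $xy\ne0$. ∎

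**Corollary 3.** *If $s,t$ are skew and homogeneous and $\chi_s=\chi_t$, then $st\in Z$. In particular, $s^2\in Z$.*

*Proof.* By Lemma 2, $L_sL_t$ commutes with all left and right multiplications, because each sign occurs twice. So $st=L_sL_t1$ commutes and associates with everything. It is hermitian because $\chi_s(t)=\chi_t(t)=1$. ∎

Since the $L_s$ are invertible, $E$ has support $\Lambda_-$ and is spanned by products $s_1(s_2(\cdots s_k))$ of skew homogeneous elements.

For skew homogeneous $s,t$ of degrees $\sigma,\tau$, and $x$ of degree $\mu$, Lemma 2 gives $(st)x=\kappa(x)\,s(tx)$, where
$$\kappa(x)=\chi_s(t)\chi_s(x)\chi_s(tx)=\varepsilon(\sigma+\tau)\,\varepsilon(\mu)\varepsilon(\mu+\sigma)\varepsilon(\mu+\tau)\varepsilon(\mu+\sigma+\tau).\tag6$$

**Lemma 4.** *Each $\kappa$ restricts to a character of $\Lambda_-$. If all these characters are trivial, then $E$ is associative. This is the case when $W\ne0$.*

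*Proof.* Let $r$ be skew and homogeneous. By Lemma 2, $L_r$ commutes up to a fixed sign with each of $L_s,L_t,L_{st}$. Hence $\kappa(rx)/\kappa(x)$ is independent of $x$, and so $\kappa(rx)=\kappa(r)\kappa(x)$.

If all $\kappa$ are trivial on $\Lambda_-$, then (6) shows that each $\chi_s$ is a character of $\Lambda_-$. Thus $(s,E,E)=0$ by Lemma 2. Induction on the length of $s_1(s_2(\cdots s_k))$ gives $(E,E,E)=0$.

If $x\in W$, then $\kappa(rx)=\kappa(x)$ by (6), because $\varepsilon=1$ on $W$. So $\kappa(r)=1$. ∎

## 4. Class I

The listed algebras are structurable by (F1) and, after extending scalars to the fraction field of the centre, by (F2). Their homogeneous elements have central unit squares, so they are tori. A tensor factor $C(k)$ with $k\ge1$ ensures that the skew degrees generate the grading group.

Conversely, let $A=E$. By Corollary 3, $\varepsilon$ is a function on $V=\Lambda/2\Lambda$. Call a vector *skew* if its sign is $-1$, and a subspace *anisotropic* if all its nonzero vectors are skew.

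**Lemma 5.** *A torus of class I is determined by $(V,\varepsilon)$.*

*Proof.* Lift a basis of skew vectors to a basis $\sigma_i$ of $\Lambda$, and choose $s_i$ of degree $\sigma_i$. For $\lambda=\sum k_i\sigma_i$ put $x_\lambda=L_{s_1}^{k_1}\cdots L_{s_n}^{k_n}1$. Lemma 2 and induction on $\sum|k_i|$ give $x_\lambda x_\mu=\pm x_{\lambda+\mu}$, with a sign computed from $\varepsilon$. ∎

If $A$ is associative, the commutation sign $\varepsilon(\lambda)\varepsilon(\mu)\varepsilon(\lambda+\mu)$ is bimultiplicative. Thus $\varepsilon=(-1)^q$ for a quadratic form $q$. The summands in (F3) give the sign functions of $C(2)$, $P(r)$, $C(1)$ and $C_*(2)$. The restriction for $k=0$ holds because skew vectors span $V\neq0$.

Now suppose $A$ is not associative. If $\kappa(\mu)=-1$, then all three signs $\chi_s$ in (6) are $-1$, by Lemma 2. As (6) is symmetric in $\sigma,\tau$, the plane $\ell=\langle\sigma,\tau\rangle$ is then anisotropic and $\varepsilon$ is constant on $\mu+\ell$.

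Thus each anisotropic plane $\ell$ has a character $\kappa_\ell(\mu)=-\prod_{u\in\ell}\varepsilon(\mu+u)$ with the following property:

> The signs on $\mu+\ell$ split $4+0$ if $\kappa_\ell(\mu)=-1$, and $3+1$ otherwise.

By Lemma 4, $\kappa_{\ell_0}(\rho)=-1$ for some $\ell_0$ and some skew $\rho$. So $U=\ell_0+\langle\rho\rangle$ is an anisotropic 3-space. There is no anisotropic 4-space, since on it a character $\kappa_\ell$ would equal $-1$ at 12 of the 16 vectors.

*On each coset of any anisotropic 3-space, the signs split $7+1$.* Indeed, each plane $\ell$ in that space has $\kappa_\ell$ nontrivial on it. So $\ell$ cuts the coset into a $4+0$ half and a $3+1$ half. The total is $7+1$ or $5+3$. In the second case, an affine plane through exactly two of the three minority points would split $2+2$, which is impossible.

In each coset of $U$, the exceptional point is the only point at which $\kappa_\ell=1$ for all planes $\ell\subset U$. Hence the exceptional points form a subspace $U'$, and
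$$V=U\oplus U',\qquad\varepsilon(u+u')=\varepsilon(u)\varepsilon(u').$$

Let $x,y\in U'$ with $\varepsilon(x)=1$. The space $\ell_0+\langle\rho+x\rangle$ is anisotropic. Its coset through $y$ carries the sign $\varepsilon(y)$ once, $-\varepsilon(y)$ three times, and $-\varepsilon(x+y)$ four times. Therefore $\varepsilon(x+y)=\varepsilon(y)$.

So the vectors of sign $+1$ in $U'$ form a subspace $R$, and translation by $R$ preserves $\varepsilon$. A complement of $R$ in $U'$ is anisotropic, hence of dimension $k\le3$. Thus $\varepsilon$ is the sign function of $C(3)\otimes C(k)\otimes P(r)$, and Lemma 5 finishes class I.

## 5. The geometry of class III

In class III there are homogeneous $x,y\in W$ with $0\ne xy\in W$. Every $\chi_s$ is $-1$ on $W$. Extracting $s,t$ from $(sx)(ty)$ in the two possible orders gives $s(t(xy))=t(s(xy))$. Since $L_tL_s=\chi_s(t)L_sL_t$, any two skew elements commute.

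By Lemma 4, $E$ is therefore commutative and associative. So all the $\chi_s$ coincide. Fix one skew $s$, of degree $\sigma$. Corollary 3 gives
$$E=Z\oplus sZ,\qquad\Lambda_-=\Gamma\cup(\sigma+\Gamma).$$
The space $W$ is a free $E$-module, with one homogeneous basis element for each point.

For $x,y\in W$ write $xy=h(x,y)+x\diamond y\in E\oplus W$. The involution and Lemma 2 show that $h$ is hermitian, that $\diamond$ is symmetric and semilinear in each variable, and that (5) holds. The form $h$ is nondegenerate, since it is graded and $h(x,x^{-1})=1$. Put
$$N(x,y,z)=h(x,y\diamond z),\qquad N(x)=\tfrac16N(x,x,x),\qquad x^\natural=\tfrac12x\diamond x.$$

**Lemma 6.** *Let $E=Z\oplus sZ$ be as above. Let $W$ be any $E$-module with a nondegenerate hermitian form $h$ and a symmetric product $\diamond$ that is semilinear in each variable. The algebra (5) is structurable if and only if $N(x,y,z)$ is symmetric and $x^{\natural\natural}=N(x)x$.*

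*Proof.* Associators with two entries in $E$ vanish. For $x,y\in W$, all three expressions in (F1)(i) equal $-2s(x\diamond y)$. So (i) holds. Since $Z$ is central, (ii) and (iii) need only be tested on $W$.

Modulo hermitian elements, $(x,y,z)-(z,x,y)$ equals $N(y,x,z)-N(x,y,z)$. This is $E$-linear in $x$, so it is always hermitian only if it vanishes. Thus (ii) says that $N$ is symmetric.

Assume this. Using $x^2=h(x,x)+2x^\natural$ and $[x^\natural,x]=3(N(x)^*-N(x))$, identity (iii) expands to $P(x,y)=P'(x,y)$, where
$$P(x,y)=(y\diamond x)\diamond x^\natural-N(x)y-h(y,x^\natural)x,$$
$$P'(x,y)=(y\diamond x^\natural)\diamond x-N(x)^*y-h(y,x)x^\natural.$$
Replacing $x$ by $sx$ multiplies $P$ by $s^3$ and $P'$ by $-s^3$. Hence (iii) says $P=P'=0$. Since $h(P(x,y),z)=h(y,P'(x,z))$, this is equivalent to $P=0$. Finally, $P$ is the derivative of $x^{\natural\natural}-N(x)x$ in the direction $y$, and $P(x,x)$ is four times that expression. ∎

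The identity $x^{\natural\natural}=N(x)x$ is equivalent to its $E$-multilinear form:
$$\begin{aligned}&(w\diamond x)\diamond(y\diamond z)+(w\diamond y)\diamond(x\diamond z)+(w\diamond z)\diamond(x\diamond y)\\&\qquad=N(x,y,z)w+N(w,y,z)x+N(w,x,z)y+N(w,x,y)z.\end{aligned}\tag7$$

A *line* is a triple of points, not necessarily distinct, on whose representatives $N\neq0$. Its points sum to 0. Points $\alpha,\beta$ are collinear exactly when $[\alpha,\beta,-\alpha-\beta]$ is a line. We often name a point by a homogeneous representative.

**Lemma 7.**

1. *Every point is collinear with some point of any given line.*
2. *We have $4\Lambda\subset\Gamma$. If $\alpha$ has order 4, then $[\alpha,\alpha,2\alpha]$ is a line. If $a$ represents a point of order 2, then $a^2\in Z^\times$.*
3. *Let $a$ represent a point of order 2 and put $Lx=a\diamond x$. Then $Lx\diamond Ly=N(a,x,y)a$ for all $x,y\in W$, and $L^2x=a^2x$ whenever $x\sim a$. If $[\alpha,\beta,\gamma]$ is a line and $a\sim\alpha,\beta$, then $a$ represents $\gamma$.*

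*Proof.* (1) Otherwise (7) would give $N(x,y,z)w=0$ for a line $x,y,z$ and a point $w$.

(2) Let $x\in W$ be homogeneous and $y=x^{-1}$. Then $yx^2=x(yx)=x$, so $x^2\ne0$. If the point has order 2, then $x^2$ is a hermitian element of $E$, so it lies in $Z^\times$.

Otherwise $x^2=2x^\natural$ and $2y\diamond x^\natural=x$. Now $P'(x,y)=0$ gives $N(x)=0$, so $x^2\diamond x^2=0$. Thus the nonzero element $(x^2)^2$ lies in $Z$.

(3) We have $a\diamond a=0$ by degree. The first formula is (7) at $(a,a,x,y)$. Applying $h(\,\cdot\,,a)$ to it and using the symmetry of $N$ gives $h(y,L^3x)=h(y,a^2Lx)$. So $L^3=a^2L$.

For homogeneous $x$, the element $L^2x$ is an $F$-multiple of $a^2x$. If $Lx\neq0$, applying $L$ shows that the multiple is 1. Hence $x,y\sim a$ implies $x\diamond y\in LW\diamond LW\subset Ea$. ∎

A point is never collinear with its negative, so an apex has order 2. By part 3, an apex lies on every line.

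## 6. Classes II and III(a)

In class II put $M=\Lambda_-$. In class III(a) put $M=\Lambda_-+\mathbb Z\deg a$, where $a$ represents an apex. Let $B=A^M$ and $X=A^{\Lambda\setminus M}$, which is nonzero.

In class II, $B$ is associative by Lemma 4. In class III(a), (5) shows that $B=E\oplus Ea$ is a quaternion algebra over $Z$. Its generators $a,sa$ are hermitian and anticommute, so $B\cong C_*(2)\otimes P(r)$ by Lemma 1. In both cases $XX\subset B$, by definition or by Lemma 7(3).

We claim that
$$(bg)x=g(bx),\qquad(gx)y=(xy)g\qquad(b,g\in B,\ x,y\in X).$$
As $B$ is associative, the $g$ satisfying both identities form a subalgebra containing $Z$. It contains each skew $s$, by Lemma 2 and $\chi_s|_X=-1$.

It remains to take $g=a$ in class III(a), where $L^2=a^2$ on $X$. For $e\in E$, both sides of the first identity are $e^*Lx$ if $b=e$, and $ea^2x$ if $b=ea$. Both sides of the second are $N(a,x,y)^*+h(x,y)a$, because
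$$Lx\diamond y=a^{-2}N(a,x,Ly)a=h(x,y)a.$$

Thus $\phi(x,y)=xy$ is a hermitian form over $B^{\rm op}\cong B$, and the product of $A$ is (2). Choose one homogeneous $x_i$ in each coset of $M$ that supports $X$. These form a basis of $X$. Each $x_i^2$ is hermitian and nonzero, since $x_i^{-1}x_i^2=x_i$. Hence $2\Lambda\subset M$, and $\phi(x_i,x_j)=0$ for $i\ne j$ by degree. So $A=A(\phi)$.

Conversely, $A(\phi)$ is structurable by (F2), and the homogeneous elements of $B$ are invertible in it. For homogeneous $x\in X$ put $y=\phi(x,x)^{-1}x$. Then $x(yc)=c=y(xc)$ for $c\in B$, and
$$x(yz)=\phi(z,y)x=\phi(z,x)y=y(xz)\qquad(z\in X).$$
So $A(\phi)$ is a torus. If $B$ has class I, then $W=X$ and the class is II. If $B=C_*(2)\otimes P(r)$, then $v_1\in W$ represents an apex, and the class is III(a).

## 7. Class III(b)

Consider a commutative $Z$-algebra $J=Z\oplus J_0$ with a given finite basis of $J_0$. Call the basis elements, taken up to unit multiples, *points*. For distinct points write $x\sim y$ if $xy\ne0$. Call $J$ a *quadrangle algebra* if the following hold.

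- **(Q1)** The square of a point is a unit of $Z$. If $x\sim y$, then $xy$ is a third point, and the *line* $\{x,y,xy\}$ spans with 1 an associative subalgebra.
- **(Q2)** A point off a line is collinear with exactly one point of it. There is a line, and there is no apex.
- **(Q3)** If $x\sim y\sim z\sim w\sim x$ are distinct, $x\not\sim z$ and $y\not\sim w$, then $(xy)(zw)=-(xw)(zy)$.

For $k=2,3,4$, let $B_k$ denote an associative $Z$-algebra defined by generators $a,b,c_1,\dots,c_k$ and these relations: the squares are prescribed units, $ab=-ba$, $c_ic_j=-c_jc_i$ for $i\ne j$, and all other pairs commute. It has a basis of $2^{k+2}$ monomials. Give it the involution fixing the generators.

**Lemma 8.** *The quadrangle algebras are exactly the algebras $(B_k)_+$ with product $\frac12(xy+yx)$, the points being the hermitian monomials other than 1.*

*Proof.* In $(B_k)_+$, collinear means distinct and commuting, and (Q1) and (Q3) are immediate. Every point anticommutes with some generator, so there is no apex.

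A point commutes with an odd number of the points of a line. If a point off the line commuted with all three, we would have a group, modulo units, of eight commuting hermitian monomials. Take those commuting with $a$ and delete the factor $a$ where it occurs. This leaves at least four commuting hermitian monomials in the $c_i$. But the nontrivial such monomials are the $c_i$ and, for $k=4$, $c_1c_2c_3c_4$, and these anticommute pairwise. This proves (Q2). It also shows that $a,b$ have $2$, $3$, $5$ common neighbours for $k=2,3,4$.

Now let $J$ be any quadrangle algebra. By (Q2), some point $a$ lies on two lines. Choose $b\ne a$ with $b\not\sim a$, and let $c_1,\dots,c_m$ be their common neighbours. There is one on each line through $a$, so $m\ge2$. They are pairwise noncollinear by (Q2).

Put $a_i=ac_i$ and $b_i=bc_i$. The lines through $a$ or $b$ are
$$\{a,c_i,a_i\},\qquad\{b,c_i,b_i\}.$$
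Each line through $a_i$ contains a neighbour of $b$. By (Q2), $a_i\sim c_j$ exactly when $i=j$, and $a_i\sim b_j$ exactly when $i\ne j$. So the other lines through $a_i$ are
$$\{a_i,b_j,d_{ij}\},\qquad d_{ij}=a_ib_j=-d_{ji}\quad(i\ne j).$$
The sign comes from (Q3) for $a,c_i,b,c_j$.

Call a point *far* if it is neither equal to nor collinear with $a$ or $b$. By (Q2), $d_{ij}$ is far, and $d_{ij}\sim c_l$ exactly when $l\ne i,j$. Conversely, a far point not collinear with $c_j$ is collinear with $a_j$, so it is some $d_{ij}$.

Any line not yet listed contains some $c_l$ and two far points. For $j\ne l$, one of these two is not collinear with $c_j$. Hence the remaining lines are
$$\{d_{ij},c_l,e_{ijl}\},\qquad e_{ijl}=d_{ij}c_l\quad(i,j,l\text{ distinct}).$$
Axiom (Q3) for $a,a_i,d_{ij},c_l$ gives $a^2c_ie_{ijl}=-a^2c_i^2d_{lj}$. Multiplying by $c_i$ gives $e_{ijl}=-e_{lji}$. So $e_{ijl}$ is alternating in its indices.

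If $m=2$, there are no such lines. If $m=3$, they contribute the single new point $e_{123}$.

Suppose $m\ge4$. The far point $e_{123}$ is collinear with $c_1,c_2,c_3$. It is collinear with no other $c_l$, since those are collinear with $d_{12}$. So it is some $d_{4l}$, which fails to be collinear with exactly two of the $c_i$. Therefore $m=5$, and $e_{ijl}$ is a unit multiple of $d_{pq}$, where $p,q$ are the complementary indices.

In this case normalize $c_5=d_{12}d_{34}$. The product $d_{ij}c_ld_{pq}\in Z$ is alternating in $i,j,l$ and in $l,p,q$, hence in all five indices. One of its values is $c_5^2=d_{12}^2d_{34}^2$. This determines all the unit multiples.

We have listed all points and lines, and one product on each line. By (Q1), the multiplication table depends only on $m\in\{2,3,5\}$ and the squares of $a,b,c_1,\dots,c_k$, where $k=\min(m,4)$. The quadrangle algebra $(B_k)_+$ with these squares therefore has the same table. ∎

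The algebra $B_k$ is also generated by the skew monomials
$$p_1=ab,\quad p_2=ac_1c_2,\quad p_3=c_1c_2,\quad p_4=abc_1,\quad p_{i+2}=c_1c_2c_i\ \ (3\le i\le k).\tag8$$
The pairs $(p_1,p_2)$, $(p_3,p_4)$ and, if present, $(p_5,p_6)$ anticommute. All other pairs commute. Reversing this substitution shows that each algebra $B$ used to define the doubles is a $B_k$ over its centre.

**Classification.** Let $A$ have class III(b). By Lemma 7(2), $2\Lambda\subset\Gamma$. Choose a subgroup $M\supset\Gamma$ of index 2 with $\sigma\notin M$, and put $J=A^M$. Then $J$ consists of hermitian elements, so it is commutative. We have $A=J\oplus sJ$, and Lemma 2 gives (3) with $\theta=\chi_s$.

Lemma 7 gives (Q1) and (Q2). For (Q1), note that $x\sim y$ implies $x(xy)=x^2y$ and $(xy)^2=h(y,x(xy))=x^2y^2$. Identity (7) gives (Q3). So $J\cong(B_k)_+$. This isomorphism is graded when the generators of $B_k$ are given their degrees in $J$.

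Suppose a monomial $z\ne1$ has degree in $\Gamma$. For each hermitian monomial $x$, including 1, the monomial $zx$ must be skew, because $\dim J^\lambda\le1$. So $z$ is skew and commutes with all the generators. This forces $k=3$ and $z=p_5$. In that case rescale $p_5$ to have degree 0. Then $D=F[p_5]$ is a two-dimensional composition algebra, and we omit $p_5$ from (8).

The degrees of $s$ and the remaining $p_i$ now form a basis of $\Lambda/\Gamma$. By Lemma 1, after rescaling these elements by homogeneous elements of $Z$, their degrees extend by elements of $\Gamma$ to a basis of $\Lambda$. Hence
$$B_k=C(2)\otimes C(2)\otimes D\otimes P(r),\qquad t_1=s^2,$$
and $A$ is a listed double.

**Existence.** In a listed double, $J$ is a quadrangle algebra by Lemma 8. Formula (3) is (5) with $E=Z\oplus sZ$ and $W=J_0\oplus sJ_0$, where $h$ and $\diamond$ extend the two components of the product on $J_0$. The form $h$ is diagonal with unit entries. On points, $N(x,y,z)$ equals $xyz$ for a line and 0 otherwise, so $N$ is symmetric. We check (7) on four points.

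- *Two coincide, say $w=x$.* The identity is $(x\diamond y)\diamond(x\diamond z)=N(x,y,z)x$. It follows from (Q1) if $\{x,y,z\}$ is a line. Otherwise both sides vanish by (Q2).
- *They are distinct and $\{x,y,z\}$ is a line.* Then $w$ is collinear with exactly one of the three, say $z$. Write $xy=cz$. Both sides equal $cz^2w$.
- *They are distinct and no three form a line.* The right side is 0. If, say, $(w\diamond x)\diamond(y\diamond z)\ne0$, the lines through $w,x$ and through $y,z$ are disjoint. Collinearity matches their points bijectively and pairs $wx$ with $yz$. So the four points form a quadrangle, and the left side vanishes by (Q3).

By Lemma 6 the double is structurable. Its homogeneous elements have central unit squares, so it is a torus. By (Q2) its class is III(b).

## 8. Class III(c)

Throughout this section $(i,j,k)$ is cyclic. One computation serves for both classification and existence.

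**Lemma 9.** *Let $C=Q$ or $C=Q\oplus vQ$, with $Q$ a quaternion algebra. Let $w_1,w_2,w_3\in Q$ have trace 0 and product 1. Put $\eta_ix=(w_jx)\bar w_k$. Then*
$$\eta_i1=w_i/n(w_i),\qquad n(\eta_ix)=n(x)/n(w_i),\qquad t(\eta_1x_1\cdot\eta_2x_2\cdot\eta_3x_3)=t(x_1x_2x_3).$$
*With respect to $n$, the map $\eta_i$ is symmetric on $Q$ and skew-symmetric on $vQ$.*

*Proof.* By (1), $\eta_i(a+vb)=w_ja\bar w_k+v(\bar w_i^{-1}b)$. As $\bar w_i=-w_i$, this gives everything except the trace formula. For $x_i=a_i+vb_i$,
$$t(x_1x_2x_3)=t(a_1a_2a_3)+v^2\sum_i t(a_ib_k\bar b_j),$$
and the substitution leaves each term unchanged. ∎

Let $A$ have class III(c).

**Points and lines.** By Lemma 7(3), the only point of order 2 collinear with a point $\alpha$ of order 4 is $2\alpha$. Apply Lemma 7(1) to $[\alpha,\alpha,2\alpha]$. It shows that $2\alpha$ is collinear with every other point of order 2, and that $\alpha$ is collinear with every point $\beta$ of order 4 having $2\beta\ne2\alpha$.

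Take $\alpha_1$ of order 4. Since $2\alpha_1$ is not an apex, there is $\alpha_2$ of order 4 with $2\alpha_2\neq2\alpha_1$. We obtain a line $[\alpha_1,\alpha_2,\alpha_3]$ of points of order 4. By Lemma 7(1), the points of order 2 are just the $2\alpha_i$.

Let $\Pi_i$ be the finite set of points with double $2\alpha_i$. Then $\Pi_i=-\Pi_i$ and $\Pi_i+\Pi_j\subset\Pi_k$. Counting gives $\Pi_i+\beta=\Pi_k$ for every $\beta\in\Pi_j$. So the $\Pi_i$ are cosets of their common stabilizer $M/\Lambda_-$. This group has exponent 2 and contains the $2\alpha_i$. The lines are
$$[2\alpha_1,2\alpha_2,2\alpha_3],\qquad[\beta_i,\beta_i,2\alpha_i],\qquad[\beta_1,\beta_2,\beta_3]\ \text{ with }\textstyle\sum\beta_i=0,$$
where $\beta_i\in\Pi_i$.

**Coordinates.** Choose any lifts $\lambda_1,\lambda_2$ of $\alpha_1,\alpha_2$. Put $\lambda_3=-\lambda_1-\lambda_2$ and $W_i=A^{M-\lambda_i}$. For $i=1,2$ choose $u_i$ of degree $-\lambda_i$, and put $f_i=-u_i^\natural$. Choose $f_3$ of degree $-2\lambda_3$ with $N(f_1,f_2,f_3)=1$.

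Let $z_i=f_i^2\in Z$ and $e_i=f_i/z_i$. Then $f_i\diamond f_j=e_k$. Squaring and using Lemma 7(3) gives $z_1z_2z_3=1$, so $N(e_1,e_2,e_3)=1$.

On $W_i$ define a quadratic form $n$ and a semilinear map $\psi$ by
$$x^\natural=-n(x)^*f_i,\qquad\psi x=-f_i\diamond x.$$
Then $n(x,y)=-N(e_i,x,y)$, and $\psi^2=z_i$ by Lemma 7(3). It follows that
$$h(x,y)=n(x,\psi y),\qquad n(\psi x)=z_in(x)^*.\tag9$$
For $x\in W_i$ and $y\in W_j$, identity (7) at $(x,x,y,y)$ and at $(f_i,x,f_j,y)$ gives
$$(x\diamond y)^\natural=-x^\natural\diamond y^\natural,\qquad\psi x\diamond\psi y=\psi^{-1}(x\diamond y).$$
Put $x\times y=y\times x=\psi(x\diamond y)$. With (9), these give, for $z\in W_k$,
$$n(x\times y)=n(x)n(y),\quad n(z,x\times y)=N(x,y,z),\quad N(\psi x,\psi y,\psi z)=N(x,y,z)^*.\tag{10}$$
Linearizing the first formula and using the second gives $x\times(x\times y)=n(x)y$ whenever $x,y$ lie in different $W_i$.

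Since $n(u_1)=n(u_2)=1$, Kaplansky's familiar trick makes $C=W_3$ a composition algebra over $E$:
$$xy=(x\times u_1)\times(u_2\times y),\qquad1=u_1\times u_2.$$
The maps $[x]_1=u_2\times\bar x$, $[x]_2=u_1\times\bar x$ and $[x]_3=x$ are isometries from $C$ onto the $W_i$. Moreover
$$N([x]_1,[y]_2,[z]_3)=n(z,\bar y\bar x)=t(xyz).$$
By the list of lines, $W=H_3(C)$ with its standard cubic form.

Shift the grading of each $W_i$ by $\lambda_i$. Then $n$ and $\times$ are graded and $u_1,u_2$ have degree 0. So $C$ is $M$-graded, and the original degree of $[x]_i$ is $\deg x-\lambda_i$. Each $C^\mu$ is spanned by an element of unit norm. Components in different cosets of $\Lambda_-$ are orthogonal.

**The hermitian form.** Write $\psi[x]_i=[\psi_ix]_i$, so that $\psi_i$ has degree $-2\lambda_i$. Put $w_i=\psi_i(1)/z_i\in C^{2\lambda_i}$. By (9), $n(w_i)=z_i^{-1}=h(e_i,e_i)$. The $w_i$ have trace 0 and generate the quaternion algebra
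$$Q=C^{M_0},\qquad M_0=\langle2\lambda_1,2\lambda_2\rangle+\Lambda_-.$$
Their product has degree 0, and it has trace 2 by (10), so it is 1. By (F4), $C=Q$ or $C=Q\oplus vQ$ with $v$ homogeneous. Thus Lemma 9 applies.

The maps $\psi_i$ and $\eta_i$ have the same degree and agree at 1. Hence $\psi_i=\theta_i(\mu)\eta_i$ on $C^\mu$, with $\theta_i(\mu)\in F^\times$ and $\theta_i(0)=1$. By (10) and Lemma 9,
$$\theta_1(\mu_1)\theta_2(\mu_2)\theta_3(\mu_3)=1\qquad\text{whenever }\mu_1+\mu_2+\mu_3=0.$$
Therefore the $\theta_i$ all equal one character $\theta$ of $M$. Semilinearity of $\psi$ says that $\theta=\varepsilon$ on $\Lambda_-$.

Take homogeneous $x\in C^\mu$ and $y\in C^{2\lambda_i-\mu}$. Then $h([x]_i,[y]_i)$ lies in $F^\times$, so it equals $h([y]_i,[x]_i)$. That is,
$$\theta(2\lambda_i-\mu)\,n(x,\eta_iy)=\theta(\mu)\,n(y,\eta_ix).$$
Apply the last assertion of Lemma 9, first with $\mu=0$ and then with $\mu\notin M_0$. We obtain
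$$\theta(2\lambda_i)=1,\qquad\varepsilon(2\mu)=\theta(\mu)^2=-1\quad(\mu\in M\setminus M_0).\tag{11}$$

If $M=M_0$, put $\lambda=\sigma$. Otherwise choose $\lambda\in M\setminus M_0$. In the latter case (11) shows that $-1$ is a square in $F$ and that $2\lambda\in\sigma+\Gamma$.

In both cases $\lambda_1,\lambda_2,\lambda$ generate $\Lambda/\Gamma$, which has order 32 or 64 respectively. So they give a direct decomposition into cyclic groups of orders $4,4,2$ or $4,4,4$. By Lemma 1 we may change them modulo $\Gamma$, split off a factor $P(r)$, and assume that they form a basis of $\Lambda$.

Carry out the construction above with this choice of $\lambda_1,\lambda_2$. In the octonion case, replace $\lambda$ by $-\lambda$ if necessary to get $\theta(\lambda)=\iota$. The generators $w_1,w_2$ and an element of degree $\lambda$ identify $C$ with $\mathcal Q$ or $\mathcal O$. By (11), the character $\theta$ acts as the automorphism in §2. So $h$ is the form given by (4). Since $h$ and $N$ determine $\diamond$, it remains only to check that the model $A(C)$ is a torus of class III(c) with these same forms.

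**Existence.** Take the data of §2. Lemma 9 gives $N(\psi x)=N(x)^*$. The automorphism $\theta$ commutes with $\eta_i$, and $\theta^2$ is $1$ on $Q$ and $-1$ on $v_3Q$. Hence
$$n(x,\eta_i\theta y)^*=n(\theta x,\eta_i\theta^2y)=n(y,\eta_i\theta x).$$
Also $n(w_i)^*=n(w_i)$. So $h$ is a nondegenerate hermitian form.

The unique $p$ with $h(z,p)=N(x,y,z)$ for all $z$ is $p=\psi^{-1}(x\times y)$. It satisfies
$$T(p,\psi z)=N(x,y,z)^*=T(\psi x\times\psi y,\psi z),$$
so $p=x\diamond y$. Thus $h(z,x\diamond y)=N(x,y,z)$ and
$$x^{\natural\natural}=(\psi x^\natural)^\#=x^{\#\#}=N(x)x.$$
By Lemma 6, $A(C)$ is structurable. The forms $h$ and $N$ are graded, hence so is $\diamond$. The homogeneous components have dimension at most 1, and their degrees generate $\Lambda$.

Homogeneous elements of $E$ and $Ee_i$ have central unit squares. For homogeneous $x\in[C]_i$, choose $y\in[C]_i$ of opposite degree with $h(x,y)=1$. By degree, $x\diamond y=0$, $\psi y\in Ex$ and $\psi x\in Ey$. Therefore
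$$xy=yx=1,\qquad\psi y=x/T(x,x),\qquad\psi x=y/T(y,y).$$
We have $x(ye)=e=y(xe)$ for $e\in E$. For $w\in W$,
$$x(yw)=\frac{T(w,x)\,x}{T(x,x)}+\frac{y\times(y\times w)}{T(y,y)}.$$
By (F5), this equals $w$ on $Ee_i$, zero on $Ee_j+Ee_k$, and $w/2$ on $[C]_j+[C]_k$. On $[C]_i$ it equals
$$\frac{T(w,x)\,x}{T(x,x)}+\frac{T(w,y)\,y}{T(y,y)}.$$
Each expression is symmetric in $x,y$. So $[L_x,L_y]=0$, and $A(C)$ is a torus.

It has class III because $N\ne0$. The off-diagonal elements represent points of order 4. The points of order 2 are represented by the $e_i$, and none is an apex, since $e_i\diamond[C]_j=0$. So the class is III(c), and tensoring with $P(r)$ does not change it. This completes the proof of the theorem. ∎
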